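\documentclass[oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}

\title[Twistor families of Poisson varieties]{Long time existence for Hitchin's deformations of projective Poisson manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
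A line bundle $L$ on a projective Poisson manifold $(X,\sigma)$ defines a direction $\sigma(c_1(L))\in H^1(X,T_X)$ along which $X$ can be deformed for a short time. Let $L$ be ample and assume that it survives this deformation to first order. We prove that the deformation then exists for all time along every real line through $0\in\C$, with at most countably many exceptions. The dimension of $X$ and the degeneracies of $\sigma$ are arbitrary. The solution is assembled from the steps of the minimal model program.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the global behaviour of a natural flow on the moduli of holomorphic Poisson manifolds.

Let $(X,\sigma)$ be a compact K\"ahler Poisson manifold. Contraction with $\sigma$ sends a class $\kappa\in H^1(X,\Omega^1_X)$ to a class $\sigma(\kappa)\in H^1(X,T_X)$. Hitchin \cite{H2} showed that $\sigma(\kappa)$ is tangent to a deformation of the pair $(X,\sigma)$. These classes appeared earlier in Goto's construction of generalized K\"ahler structures \cite{Go}. Fiorenza and Manetti \cite{FM} explained the absence of obstructions by formality of the Koszul bracket. Gualtieri \cite{Gu2} realized the deformation as a flow, whose Kodaira--Spencer class has the same form at every moment. For $\kappa=c_1(L)$ an algebraic version of the flow is Kaledin's twistor deformation \cite{Ka}.

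All these results hold either formally or for small time, and one may ask whether the flow is complete. The known global solutions come from additional structure. For symplectic $\sigma$ one has the twistor lines given by Yau's theorem. If $L$ is a Poisson module, for example $L=K_X^{-1}$, then $\sigma(\kappa)=0$ and the flow is that of a smooth vector field on $X$ (\cite{H1}, \cite{Gu1}). For a general Poisson structure we know of no earlier result beyond small time.

We treat arbitrary Poisson structures on projective manifolds. Let $L$ be ample. It extends to the first order deformation exactly when the class $\sigma(c_1(L),c_1(L))\in H^2(X,\cO_X)$ vanishes. This is automatic if $X$ is, for instance, rationally connected. Under this necessary condition we show that the flow exists, and that $L$ stays ample, over an open star-shaped subset of $\C$ which contains all but countably many real lines through the origin. If the minimal model program of $(X,L)$ involves no small modifications, the flow exists over the whole of $\C$. We have not been able to remove the exceptional lines in general, so completeness in the strict sense remains open.

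The paper is organized as follows. In \S\ref{s:fam} we recall the notion of a twistor family of $(X,L)$. This is a family of Poisson varieties $t:\cX\to S\subset\C$ with a line bundle $\cL$ extending $L$, such that each local generator $s$ of $\cL$ determines a Poisson vector field $Z_s$ with
\[
Z_s(t)=1,\qquad Z_{gs}=Z_s+\{\log g,\cdot\,\}.
\]
The same family serves for all the classes $L+\tau K_X$, $\tau\in\Q$. In \S\ref{s:transport} we construct a nonlinear Gauss--Manin connection, which lifts twistor families along proper Poisson morphisms with no loss of time. We also show that twistor families descend along contractions away from a discrete set of times. In \S\ref{s:psef} we prove that our condition forces $\sigma=0$ when $K_X$ is pseudo-effective. In \S\ref{s:mmp} we let $\tau$ grow and obtain a chain of Poisson morphisms
\[
X=X_0\to Y_1\leftarrow X_1\to Y_2\leftarrow\cdots\to Y_N\leftarrow X_N
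\]
with $K_{X_N}$ pseudo-effective. In \S\ref{s:main} we carry the constant family from $X_N$ back to $X$, which proves the main result, theorem \ref{main}. We then apply it to the equation
\[
FI+I^*F+FQF=0
\]
of generalized K\"ahler geometry and to Fano manifolds.

\section{Twistor families of Poisson varieties.}\label{s:fam}

Singular varieties occur in the proof even when $X$ is smooth, so we allow them from the start. A \emph{Poisson variety} is a normal complex projective variety with a Poisson bracket on its structure sheaf. We work in the analytic topology. We write $\sigma:\Lambda^2\Omega^1\to\cO$ for the bivector and $H_h=\{h,\cdot\,\}$ for Hamiltonian vector fields. A vector field on a complex space is a derivation of its structure sheaf; it has a local holomorphic flow \cite{Kp}. Elements of $\operatorname{Pic}\otimes\Q$ are called $\Q$-line bundles and are written additively. For klt singularities and the standard theorems about them we refer to \cite{KM}.

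\subsection{Poisson connections.}

A \emph{connection} on a line bundle over a Poisson complex space assigns to each local generator $s$ a vector field $Z_s$ preserving the bracket, compatibly with restriction, so that
\begin{equation}\label{conn}
Z_{gs}=Z_s+H_{\log g}
\end{equation}
for invertible functions $g$. This is the same as a Poisson module structure \cite{P}. Connections are multiplied by the rule $Z_{s\otimes s'}=Z_s+Z_{s'}$.

The basic example is the modular connection (\cite{W}, \cite{P}). Let $X$ be a Poisson variety with $rK_X$ Cartier. For a local generator $\mu$ of $\cO(rK_X)$ put
\begin{equation}\label{modular}
Z_\mu(h)=-\frac{\operatorname{Lie}_{H_h}\mu}{\mu}.
\end{equation}
On the smooth locus this is a multiple of the modular vector field. It therefore preserves the bracket, and it satisfies (\ref{conn}). It extends to $X$ by normality.

Let $L$, $L'$ be line bundles with transition functions $g_{ij}$, $g'_{ij}$, where $s_j=g_{ij}s_i$. Set
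\[
o(L,L')=\bigl[\{\log g_{ij},\log g'_{jk}\}\bigr]\in H^2(X,\cO_X),\qquad o(L)=o(L,L).
\]
Up to a universal constant this is $\sigma(c_1(L)\cup c_1(L'))$. Hence $o$ is a symmetric bilinear form on $\Q$-line bundles, and it commutes with pull-back by Poisson morphisms.

\begin{prop}\label{obs}
If $L$ has a connection, then $o(L,L')=0$ for all $L'$. In particular, if $K_X$ is $\Q$-Cartier, then $o(L'+\tau K_X)=o(L')$ for all $\tau\in\Q$.
\end{prop}

\begin{proof}
The coboundary of the cochain $Z_{s_i}(\log g'_{ij})$ is $(Z_{s_j}-Z_{s_i})(\log g'_{jk})=\{\log g_{ij},\log g'_{jk}\}$.
\end{proof}

\subsection{Twistor families.}

The following is an analytic form of the notion introduced in \cite{Ka}.

\begin{defn*}
Let $X$ be a Poisson variety, $L$ a $\Q$-line bundle, and $S\subset\C$ a connected open set containing $0$. A \emph{twistor family} of $(X,L)$ over $S$ consists of

a) a Poisson complex space $\cX$ with a proper map $t:\cX\to S$ such that $H_t=0$, and a Poisson isomorphism of the fibre over $0$ with $X$;

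b) a line bundle $\cL$ on $\cX$ with a connection such that, for some integer $m>0$, one has $\cL|_X=mL$ and $Z_s(t)=m$ for all local generators $s$.
\end{defn*}

One may always replace $\cL$ by a positive power. We put $\xi_s=Z_s/m$ and denote the fibres by $\cX_t$. The flow of $\xi_s$ identifies $\cX$ locally with a product $V\times D$, where $V$ is open in a fibre, $D\subset S$ is open and convex, $\xi_s=\partial/\partial t$, and the bracket does not depend on $t$. An open set with such a decomposition will be called a \emph{box} for $s$ over $D$, and its subsets $\{x\}\times D$ will be called \emph{trajectories}.

In particular $t$ is flat. The set of points at which the fibre is singular is closed and is locally a union of trajectories. Its image in $S$ is therefore both closed and open. So all fibres are smooth if $X$ is. For the same reason all fibres are normal, and $rK_{\cX_t}$ is Cartier for all $t$ if $rK_X$ is.

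The Kodaira--Spencer class of the family is represented by $\xi_{s_j}-\xi_{s_i}=\frac1mH_{\log g_{ij}}$. Up to a universal constant it equals
\[
\sigma_t(c_1(L_t))\in H^1(\cX_t,T_{\cX_t}),\qquad L_t=\tfrac1m\cL|_{\cX_t},
\]
at every $t\in S$. Thus a twistor family is an integral curve of the flow described in the introduction.

\begin{prop}\label{unique}
If $(X,L)$ has a twistor family, then $o(L)=0$. If $X$ is smooth, any two twistor families of $(X,L)$ define isomorphic formal deformations of $(X,\sigma)$.
\end{prop}

\begin{proof}
For the first claim apply proposition \ref{obs} to $\cL$ and restrict to $X$.

For the second, pass to powers so that $m=m'$ and $\cL|_X\simeq\cL'|_X$. Choose a sufficiently fine Stein cover $\{U_i\}$ of $X$, and local generators $s_i$, $s_i'$ which agree on $X$. Their flows identify both formal families with $U_i\times\operatorname{Spf}\C[[t]]$. The gluing maps are the flows of the time dependent Hamiltonians $\frac1m\log g_{ij}$ and $\frac1m\log g'_{ij}$.

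Suppose that $g_{ij}\equiv g'_{ij}\bmod t^k$, where $k\ge1$. Then the gluing maps agree modulo $t^{k+1}$. Hence $g_{ij}/g'_{ij}\equiv1+t^ka_{ij}\bmod t^{k+1}$ for a cocycle $a_{ij}$ with values in $\cO_X$. By Hodge theory $a_{ij}=c_{ij}+b_j-b_i$ with a constant cocycle $c_{ij}$. Twisting $\cL'$ by $\exp(t^kc_{ij})$ does not change the fields $Z_{s_i'}$. Multiplying $s'_i$ by $\exp(t^kb_i)$ does not change the identifications modulo $t^{k+1}$. After these two operations $g_{ij}\equiv g'_{ij}\bmod t^{k+1}$, and we conclude by induction.
\end{proof}

\subsection{Adding the canonical class.}

\begin{prop}\label{addK}
Let $K_X$ be $\Q$-Cartier and $\tau\in\Q$. If $(X,L)$ has a twistor family over $S$, then so does $(X,L+\tau K_X)$, with the same total space.
\end{prop}

\begin{proof}
Let $rK_X$ be Cartier. By local triviality $rK_{\cX/S}$ is Cartier. Formula (\ref{modular}), applied along the fibres, gives a connection on it with $Z_\mu(t)=0$. Replace $\cL$ by a power so that $m\tau\in r\mathbb Z$. The product connection on $\cL\otimes\cO(m\tau K_{\cX/S})$ still satisfies $Z(t)=m$.
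\end{proof}

\section{Transport along Poisson morphisms.}\label{s:transport}

\subsection{Lifting.}

Two local trivializations of a twistor family differ by the flow of a specified Hamiltonian. A Hamiltonian can be pulled back by any Poisson morphism. We use this to transport proper Poisson morphisms from fibre to fibre. The same principle underlies the Morita invariance of complete symplectic realizations \cite{X}.

\begin{thm}\label{lift}
Let $f:X\to Y$ be a morphism of Poisson varieties and let $(\cY,\cM)$ be a twistor family of $(Y,M)$ over a star-shaped open set $S$. Then $(X,f^*M)$ has a twistor family over $S$.
\end{thm}

\begin{proof}
For an open set $\cU\subset\cY$ let $\cC(\cU)$ be the following groupoid. An object is a proper Poisson morphism of complex spaces $F:\cX\to\cU$ with $H_{F^*t}=0$, together with a connection on $F^*\cM$ such that $Z_{F^*s}$ lifts $Z_s$ for every local generator $s$ of $\cM$. Morphisms are isomorphisms over $\cU$ preserving these data. Objects and morphisms can be glued over open covers of $\cU$. For $V$ open in a fibre, let $\cC_0(V)$ be the groupoid of proper Poisson morphisms to $V$. We have to extend $f\in\cC_0(Y)$ to an object of $\cC(\cY)$.

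\emph{Step 1. If $\cV=V\times D$ is a box for $s$ and $t_1\in D$, then restriction $\cC(\cV)\to\cC_0(V\times\{t_1\})$ is an equivalence.}

Since $F$ is proper, the flow of $\xi_{F^*s}$ exists as long as that of $\xi_s$. It identifies $\cX$, as a Poisson space over $\cV$, with $F^{-1}(V\times\{t_1\})\times D$. Morphisms commute with this flow. Conversely, for $X'\to V$ in $\cC_0(V)$ take $X'\times D$ with $\xi_{F^*s}=\partial/\partial t$. The fields attached to all other generators are then determined by (\ref{conn}). They lift the corresponding fields on $\cV$ because $F$ is Poisson.

\emph{Step 2. Every $t_0\in S$ lies in a disc $D_0$ such that, for all convex open $D\subset D_0$ and all $t_1\in D$, restriction $\cC(\cY_D)\to\cC_0(\cY_{t_1})$ is an equivalence.} Here $\cY_D=t^{-1}(D)$.

Choose finite open covers $U''_i\Subset U'_i\Subset U_i$ of $\cY_{t_0}$, and generators $s_i$ of $\cM$ near the closures of the $U_i$. Over a small disc $D_0$ centred at $t_0$ the flow of $\xi_{s_i}$ spreads these sets to boxes $\cU_i''\subset\cU'_i\subset\cU_i$. By compactness we can shrink $D_0$ so that the $\cU_i''$ cover $\cY_{D_0}$ and the following holds for all $i,j$:
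\begin{quote}
a trajectory of $\cU'_i$ which meets $\cU''_j$ lies in $\cU'_j$, and a trajectory of $\cU'_i$ which meets $\cU'_j$ lies in $\cU_j$.
\end{quote}
These properties persist when all boxes are restricted to $D$. Let $\cV_{ij}$ be the union of the trajectories of $\cU'_i$ which meet $\cU_j'$. It is a box for $s_i$ over $D$, and
\[
\cU'_i\cap\cU'_j\subset\cV_{ij}\subset\cU_i\cap\cU_j .
\]

Given two objects of $\cC(\cY_D)$, an isomorphism between their restrictions to $\cY_{t_1}$ extends uniquely over each $\cU_i$ by step 1. These extensions agree over $\cV_{ij}$, again by step 1, so they glue over the cover $\{\cU'_i\}$. Thus restriction is fully faithful.

Now take an object of $\cC_0(\cY_{t_1})$. By step 1 it extends to objects $\cX_i\in\cC(\cU_i)$, and its identity extends to unique isomorphisms $\phi_{ij}:\cX_j\to\cX_i$ over $\cV_{ij}$. The trajectories of $\cU''_i$ which meet $\cU''_j\cap\cU''_k$ form a box contained in $\cU'_i\cap\cU'_j\cap\cU'_k$. Over this box $\phi_{ij}\phi_{jk}=\phi_{ik}$, since the equality holds at $t=t_1$. Hence the $\cX_i$ glue over the cover $\{\cU''_i\}$.

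\emph{Step 3.} By step 2, the assignment $S'\mapsto\cC(\cY_{S'})$ is a locally constant stack on $S$. On a contractible manifold such a stack is constant, and its category of global sections is equivalent to any stalk \cite{PW}. So $\cC(\cY)\to\cC_0(Y)$ is an equivalence. If $F:\cX\to\cY$ extends $f$, then $(\cX,F^*\cM)$ is the required family.
\end{proof}

\begin{rem}
The disc $D_0$ depends only on $\cY$, and not on the object which is transported. This uniformity takes the place of a priori estimates.
\end{rem}

\subsection{Descent.}

Let $g:X\to Y$ be a proper morphism with $g_*\cO_X=\cO_Y$. A bracket on $\cO_X$ induces one on $g_*\cO_X$, and this is the unique bracket on $Y$ for which $g$ is Poisson. Vector fields descend in the same way.

\begin{prop}\label{descend}
Let $g:X\to Y$ be a morphism of Poisson varieties with $g_*\cO_X=\cO_Y$ and $R^1g_*\cO_X=0$. Let $M$ be an ample $\Q$-line bundle on $Y$, and suppose that $(X,g^*M)$ has a twistor family over $S$. Then there is a closed discrete subset $\Sigma\subset S$, $0\notin\Sigma$, such that $(Y,M)$ has a twistor family over $S\setminus\Sigma$ whose line bundle is ample on every fibre.
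\end{prop}

\begin{proof}
Let $(\cX,\cL)$ be the given family. After passing to a power, $\cL|_X$ is the pull-back of a very ample line bundle on $Y$ with vanishing $H^1$. Then $\cL|_X$ is globally generated and $H^1(X,\cL|_X)=0$. By cohomology and base change its sections extend to a neighbourhood of $X$. So the support of the cokernel of $t^*t_*\cL\to\cL$ does not meet $X$. Its image $\Sigma\subset S$ is a closed analytic subset not containing $0$, hence is discrete.

Over $S\setminus\Sigma$ we get a proper morphism $\cX\to\PP(t_*\cL)$. Let $G:\cX\to\cY$ be the first map of its Stein factorization. Then $G_*\cO_\cX=\cO_\cY$ and $\cL=G^*\cM$, where $\cM$ is ample on the fibres. The bracket and the fields $Z_{G^*s}$ descend to $\cY$. They give a connection on $\cM$ with $Z_s(t)=m$.

It remains to identify the central fibre. By step 1 of the previous proof, $G$ has the form $G_0\times\mathrm{id}$ over a box meeting $\cY_0$. Therefore $G_{0*}\cO_X=\cO_{\cY_0}$. Since $\cM|_{\cY_0}$ is ample, both $\cY_0$ and $Y$ equal $\operatorname{Proj}\bigoplus_kH^0(X,\cL^k|_X)$, with the bracket induced from $X$.
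\end{proof}

\begin{rem}\label{F2}
The family $\cX$ itself need not descend at all times. Let $X=\PP^1\times\PP^1$, with $\sigma$ vanishing doubly on the diagonal. The complement of the diagonal is a twisted cotangent bundle of the first factor. Lifting the constant family from that factor moves the twisting class linearly. At the moment when the class vanishes the fibre is the Hirzebruch surface $\mathbb F_2$, on which the second ruling does not exist.
\end{rem}

\section{Varieties with pseudo-effective canonical class.}\label{s:psef}

Here we treat the variety at which the minimal model program stops. We follow the method which Loray, Pereira and Touzet \cite{LPT} applied to foliations on manifolds with pseudo-effective canonical class. Related results on Poisson manifolds can be found in \cite{DPPT}. We need two theorems.

The first is the extension theorem \cite[Theorem 1.4]{GKKP}: a holomorphic form on the smooth locus of a klt variety extends to any resolution. Consequently it pulls back to a holomorphic form under any dominant morphism from a smooth variety.

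The second is proved by Demailly in the course of the main theorem of \cite{D}. Let $W$ be a compact K\"ahler manifold, let $N$ be a line bundle with a singular metric whose local weights $\varphi_i$ are plurisubharmonic, and let $\omega=\{\omega_i\}\in H^0(W,\Omega^q_W\otimes N^{-1})$. Then
\begin{equation}\label{dem}
\partial(e^{\varphi_i}\omega_i)=0
\end{equation}
in the sense of currents.

\begin{thm}\label{psef}
Let $X$ be a klt Poisson variety with $K_X$ pseudo-effective. If $o(L)=0$ for some ample $L$, then $\sigma=0$.
\end{thm}

\begin{proof}
Suppose that $\sigma$ has generic rank $2r>0$, and put $q=\dim X-2r$.

Write $K_X=\operatorname{div}\mu$ for a rational form $\mu$ of top degree. Choose $k>0$ and a finite affine cover $\{U_i\}$ with $kK_X|_{U_i}=\operatorname{div}h_i$. Let $U_i'$ be the normalization of $U_i$ in the field $\C(X)(h_i^{1/k})$. The map $U'_i\to U_i$ is \'etale in codimension one, so $U_i'$ is klt. The forms
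\[
\mu_i=\mu/h_i^{1/k},\qquad\omega_i=\iota_{\sigma^r}\mu_i
\]
are holomorphic on its smooth locus.

Let $p:W\to X$ be a generically finite surjection from a projective manifold whose function field contains all the $h_i^{1/k}$. These functions define a line bundle $N$ on $W$ with $kN=p^*(kK_X)$, so $N$ is pseudo-effective. Over $U_i$ the map $p$ factors through $U'_i$. By the extension theorem the forms $\mu_i$ and $\omega_i$ give sections
\[
\widetilde\mu\in H^0(W,K_W\otimes N^{-1}),\qquad 0\ne\omega\in H^0(W,\Omega^q_W\otimes N^{-1}).
\]
Choose a metric on $N$ with plurisubharmonic weights $\varphi_i$. The forms $e^{\varphi_i}\overline{\omega_i}$ glue to an $N$-valued $(0,q)$-form $\eta$ with bounded coefficients. By (\ref{dem}), $\dbar\eta=0$.

Embed $X$ in a projective space $\PP$ by a multiple of $L$, and let $\theta$ be the Fubini--Study form. The form $p^*\theta$ is positive on a dense Zariski open set. Hence the integrand in
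\begin{equation}\label{J}
J=\int_W\omega\wedge p^*\theta^{2r}\wedge\eta
\end{equation}
is, up to a constant factor, positive almost everywhere. So $J\neq0$.

On the other hand, let $E$ be the pull-back of $\Omega^1_\PP$ to $W$. The bracket gives a holomorphic map $\sigma:\Lambda^2E\to\cO_W$, and $\theta$ gives a $\dbar$-closed $E$-valued $(0,1)$-form $\Theta$. The smooth $(0,2)$-form $\rho=\sigma(\Theta\wedge\Theta)$ represents a multiple of $p^*o(L)$. Therefore $\rho=\dbar\beta$ for a smooth form $\beta$.

At a smooth point of $X$ regard $\theta$ as a linear map $T\to\overline T{}^*$. For $v\in\Lambda^jT$, the contraction $\iota_v\theta^j$ is a universal nonzero multiple of the image of $v$ in $\Lambda^j\overline T{}^*$. So $\iota_{\sigma^r}\theta^{2r}$ is proportional to $(\iota_\sigma\theta^2)^r$. Moreover $\iota_{\sigma^r}\mu_i\wedge\theta^{2r}=\pm\mu_i\wedge\iota_{\sigma^r}\theta^{2r}$. It follows that, for a constant $c$,
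\[
\omega\wedge p^*\theta^{2r}=c\,\widetilde\mu\wedge\rho^r=\pm c\,\dbar(\widetilde\mu\wedge\beta\wedge\rho^{r-1})
\]
on a dense open subset of $W$. Both sides are smooth, so the identity holds everywhere. Since $\dbar\eta=0$, the integral (\ref{J}) vanishes. This is a contradiction.
\end{proof}

\section{Minimal model program.}\label{s:mmp}

We use the minimal model program with scaling \cite{BCHM}, in the form in which a whole extremal face is contracted at each step. After a fibration we continue with its base.

\begin{prop}\label{mmp}
Let $X$ be a klt Poisson variety and $L$ an ample $\Q$-line bundle. There is a finite chain of morphisms of Poisson varieties
\begin{equation}\label{chain}
X=X_0\xrightarrow{f_1}Y_1\xleftarrow{g_1}X_1\xrightarrow{f_2}Y_2\xleftarrow{g_2}\cdots\xrightarrow{f_N}Y_N\xleftarrow{g_N}X_N ,
\end{equation}
together with rational numbers $0=\tau_0<\dots<\tau_N$, $\Q$-line bundles $L_i$ on $X_i$ with $L_0=L$, and ample $\Q$-line bundles $M_i$ on $Y_i$, with the following properties.

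a) Each $X_i$ is klt, and $L_i+\tau K_{X_i}$ is ample for $0<\tau-\tau_i\ll1$.

b) $f_i^*M_i=L_{i-1}+\tau_iK_{X_{i-1}}$ and $g_i^*M_i=L_i+\tau_iK_{X_i}$.

c) $Rf_{i*}\cO=Rg_{i*}\cO=\cO_{Y_i}$. The map $g_i$ is small, and it is an isomorphism if $K_{Y_i}$ is $\Q$-Cartier.

d) $K_{X_N}$ is pseudo-effective. Here $X_N$ may be a point.
\end{prop}

\begin{proof}
Write $K_i=K_{X_i}$. Suppose that $X_{i-1}$ has been constructed and that $K_{i-1}$ is not pseudo-effective. Let $\tau_i$ be the largest $\tau$ for which $L_{i-1}+\tau K_{i-1}$ is nef. By the rationality and base point free theorems, $\tau_i$ is rational and $L_{i-1}+\tau_iK_{i-1}=f_i^*M_i$, where $f_i$ is a contraction onto a normal variety $Y_i$ and $M_i$ is ample. The class $-K_{i-1}$ is $f_i$-ample. So $Rf_{i*}\cO=\cO$ by Kawamata--Viehweg vanishing.

Take a rational $\tau\in(\tau_{i-1},\tau_i)$, and a general effective $\Q$-divisor $B$ in the ample class $(L_{i-1}+\tau K_{i-1})/(\tau_i-\tau)$. Then $(X_{i-1},B)$ is klt and $K_{i-1}+B$ is a pull-back from $Y_i$. By \cite[Theorem 0.2]{A} the base of such a contraction carries a boundary $\Delta$ with $(Y_i,\Delta)$ klt. On a klt pair the algebra of multiples of any Weil divisor is finitely generated (\cite{BCHM}, see \cite[Exercise 90]{Ko}). Put
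\[
g_i:X_i=\operatorname{Proj}_{Y_i}\bigoplus_{k\ge0}\cO(kK_{Y_i})\longrightarrow Y_i .
\]
This map is small, and $K_i$ is $\Q$-Cartier and $g_i$-ample. Hence $X_i$ is klt. Both $X_i$ and $Y_i$ have rational singularities, which gives c). Define $L_i$ by b); then a) holds. The bracket descends from $X_{i-1}$ to $Y_i$. It extends to $X_i$ because $X_i$ is normal and $g_i$ is small.

We must show that the process stops. The dimension can drop only finitely often, so suppose that it does not stop and that $f_i$ is birational for all $i>a$. On a common resolution of $X_{i-1}$ and $X_i$, the difference of the pull-backs of $K_{i-1}$ and $K_i$ is effective by the negativity lemma, and it is exceptional over $X_i$. Together with b) this shows that $X_a\dashrightarrow X_i$ is the ample model of $L_a+\tau K_a$ for $\tau_i<\tau<\tau_{i+1}$. These models are distinct, since $L_i+\tau K_i$ is not ample for $\tau\ge\tau_{i+1}$. The numbers $\tau_i$ are bounded, since the classes $L_a+\tau K_a$ in question are big and $K_a$ is not pseudo-effective.

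Fix an ample $A=L_a+\tau'K_a$ with rational $\tau'\in(\tau_a,\tau_{a+1})$. We have found infinitely many ample models of divisors $K_a+cA$, with $c$ in a compact subinterval of $(0,\infty)$. By \cite[Corollary 1.1.5]{BCHM} there are only finitely many.
\end{proof}

\section{Long time existence.}\label{s:main}

\subsection{The main theorem.}

Call an open set $S\subset\C$ \emph{almost entire} if it is star-shaped with respect to $0$ and contains all but countably many real lines through $0$. Let $S$ be almost entire and let $\Sigma\subset S$ be closed and discrete, with $0\notin\Sigma$. Then $\Sigma$ is countable, so
\begin{equation}\label{cut}
\{t\in\C:[0,t]\subset S\setminus\Sigma\}
\end{equation}
is again almost entire.

\begin{thm}\label{main}
Let $X$ be a projective Poisson manifold, or more generally a klt Poisson variety, and let $L$ be an ample $\Q$-line bundle. The following are equivalent:

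a) $\sigma(c_1(L),c_1(L))=0$ in $H^2(X,\cO_X)$;

b) $(X,L)$ has a twistor family over some neighbourhood of $0$;

c) $(X,L)$ has a twistor family over an almost entire set, with $L_t$ ample for all $t$.

\noindent If these conditions hold and all the maps $g_i$ in (\ref{chain}) are isomorphisms, then $(X,L)$ has a twistor family over $\C$.
\end{thm}

\begin{proof}
Clearly c) implies b), and b) implies a) by proposition \ref{unique}. Assume a), and take the chain (\ref{chain}).

We first move along the chain from left to right. Suppose that $o(L_{i-1})=0$. By propositions \ref{obs} and \ref{mmp}b,
\[
f_i^*o(M_i)=o(L_{i-1})=0,\qquad o(L_i)=g_i^*o(M_i).
\]
The map $f_i^*$ is an isomorphism on $H^2(\cO)$ by proposition \ref{mmp}c. So $o(L_i)=0$. By induction $o(L_N+\tau K_{X_N})=0$ for all $\tau\in\Q$, and for some $\tau$ this line bundle is ample. By theorem \ref{psef} the bracket on $X_N$ is zero. Hence the product $X_N\times\C$, with $\xi_s=\partial/\partial t$ for every $s$, is a twistor family of $(X_N,L_N)$.

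We now move from right to left. Suppose that $(X_i,L_i)$ has a twistor family over an almost entire set. We obtain, one after another, twistor families over almost entire sets for
\begin{align*}
&(X_i,\,g_i^*M_i) &&\text{by proposition \ref{addK}},\\
&(Y_i,\,M_i) &&\text{by proposition \ref{descend} and (\ref{cut})},\\
&(X_{i-1},\,f_i^*M_i) &&\text{by theorem \ref{lift}},\\
&(X_{i-1},\,L_{i-1}) &&\text{by proposition \ref{addK}}.
\end{align*}
After $N$ rounds we arrive at $(X,L)$. One more application of proposition \ref{descend}, to the identity map of $X$, gives a family with all $L_t$ ample. This proves c).

In each round only the second step shrinks the base. If $g_i$ is an isomorphism this step is not needed, which proves the last assertion.
\end{proof}

\begin{rem}
The last assertion applies whenever $\dim X\le2$. It does not claim that $L_t$ is ample for all $t\in\C$. In higher dimensions we do not know whether the exceptional lines really occur. Remark \ref{F2} shows only that a particular family may fail to descend.
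\end{rem}

\subsection{Real time.}

Let $I$ be the complex structure of a Poisson manifold $X$, and let $Q=\sigma+\overline\sigma$. We regard $Q$ as a map $T^*\to T$ and $2$-forms as maps $T\to T^*$. In \cite{Gu1} and \cite{Gu2} the flow is described by closed real $2$-forms $F$ satisfying
\begin{equation}\label{gk}
FI+I^*F+FQF=0.
\end{equation}
For general $L$ such forms were constructed near $F=0$.

\begin{cor}
Let $X$ be a projective Poisson manifold and let $L$ be ample with $o(L)=0$. For all but countably many $\lambda\in\C$ with $|\lambda|=1$, the following holds for the Poisson structure $\lambda\sigma$. Every real multiple of $c_1(L)$ contains a solution $F$ of (\ref{gk}) such that $I+QF$ is a projective complex structure.
\end{cor}

\begin{proof}
Replacing $(\sigma,Z_s,t)$ by $(\lambda\sigma,\lambda Z_s,t/\lambda)$ turns a twistor family into a twistor family. By theorem \ref{main} we may therefore assume that $\lambda=1$, that the base contains $\mathbb R$, and that all fibres are projective. The rest is the computation of \cite{H1}, \cite{Gu1}, made on the total space.

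Choose a Hermitian metric on $\cL$ and put $\psi_s=\frac1m\log|s|^2$. By (\ref{conn}) the real vector field
\[
R=\xi_s+\overline{\xi_s}-Q(d\psi_s)
\]
does not depend on $s$. Its flow gives diffeomorphisms $\phi_t:X\to\cX_t$, $t\in\mathbb R$, which preserve $Q$. Since $\xi_s$ and $\sigma$ are holomorphic, along the fibres one has $\operatorname{Lie}_RI=Q\theta$, where $\theta=\pm2i\partial\dbar\psi_s$. Put $I_t=\phi_t^*I$, $\theta_t=\phi_t^*\theta$ and $F_t=\int_0^t\theta_u\,du$. Then $I_t=I_0+QF_t$. As $\theta_t$ has type $(1,1)$ for $I_t$,
\[
\frac{d}{dt}(F_tI_t+I_0^*F_t)=\theta_tI_t+I_t^*\theta_t=0 .
\]
So $F_t$ solves (\ref{gk}). Its class is $\pm4\pi t\,c_1(L)$.
\end{proof}

We do not claim that the $(1,1)$-part of $F$ is positive, which would be needed to obtain a generalized K\"ahler metric.

\subsection{Rationally connected and Fano manifolds.}

If $H^2(X,\cO_X)=0$, in particular if $X$ is rationally connected, condition a) of theorem \ref{main} holds for all Poisson structures and all ample $L$. For Fano manifolds the ampleness can be dropped as well.

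\begin{cor}
Let $X$ be a Fano manifold with any Poisson structure, and let $L$ be any $\Q$-line bundle. Then $(X,L)$ has a twistor family of projective manifolds over an almost entire set.
\end{cor}

\begin{proof}
Apply theorem \ref{main} to $L-kK_X$ with $k\gg0$, and then proposition \ref{addK}.
\end{proof}

\end{document}
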